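# KPZ models: tilt dependence of the height-gradient fluctuations in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tilt $m$ raises the mean square gradient of a growing interface, measured with step $s$, by $b_sm^2$. Torres and Buceta found numerically in one dimension that $b_s-1$ decays with exponent $2(\zeta-1)$, like the finite-size correction to the velocity, and asked about higher dimensions. We treat polynuclear growth in every dimension $d$. We prove that a tilt acts on the stationary height correlations as a dilation along the tilt, with an explicit error exponent. Whenever the roughness exponent $\zeta$ is positive, we prove that $b_s-1$ and the finite-size correction both have exponent $2(\zeta-1)$. If the untilted correlation is asymptotic to a power law, we also obtain the exact amplitude of $b_s-1$ at every slope. Finally, two solvable lattice models show that the sign of $b_s-1$ is not determined by whether the growth is restricted.

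## 1 Introduction

The usual test for the Kardar–Parisi–Zhang (KPZ) nonlinearity imposes an average slope $m$ and looks for a velocity $V(m)\simeq V(0)+\frac{\Lambda}{2}m^2$ with $\Lambda\ne0$. Torres and Buceta [1] applied this test to the mean square height gradient. With $\nabla_jh(x)=[h(x+se_j)-h(x-se_j)]/2s$, define $b_s$ by

$$\langle|\nabla h_m|^2\rangle=\langle|\nabla h_0|^2\rangle+b_s\,m^2 .\tag{1}$$

Their one-dimensional simulations gave

$$b_s=1\pm a_b\,s^{\gamma_b},\qquad \gamma_b=2(\zeta-1),\tag{2}$$

and they assigned the minus sign to restricted growth and the plus sign to unrestricted growth. The same exponent was predicted by Krug and Meakin [2] for the finite-size correction to the velocity. Whether (2) holds for $d>1$ was left open.

For $d=1$, the slope dependence of the height correlations can be computed when the stationary state is explicit [3–6]. Recent work also studies how height differences depend on the slope in a non-solvable one-dimensional model [7].

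For isotropic growth in $d\ge2$, neither the stationary state nor $\zeta$ is known explicitly. The closest rigorous results concern first-passage percolation. Chatterjee [8] and Auffinger and Damron [9] proved the KPZ scaling relation assuming that the exponents exist in a strong sense, which includes exponential tail bounds. Armstrong and Bou-Rabee [10] proved subdiffusive upper bounds in every dimension. I know of no earlier derivation of (2) for isotropic growth in $d\ge2$, nor of a proof of the Krug–Meakin exponent there.

This work treats both questions for the polynuclear growth (PNG) model. Let $v=V(0)$, let $V_L$ be the velocity on a torus of side $L$, and let $G_m(x)$ be the variance of $h_m(x)-h_m(0)$ in a stationary state of slope $m$. We take $m$ along $e_1$. Section 2 defines the stationary states and pairs each untilted state $h_0$ with a tilted state $h_m$, bijectively. Exponents are upper limits,

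$$\operatorname{ex}[g]=\limsup_{|x|\to\infty}\frac{\log|g(x)|}{\log|x|}.$$

**Theorem 1.** *For each $d\ge1$, the PNG model has stationary states of every slope. There is a number $\zeta\in[0,2/3]$ such that all of them satisfy $\operatorname{ex}[G_m]=2\zeta$. With $\beta=\zeta/(2-\zeta)$, for every $m$ and $\varepsilon>0$, as $r\to\infty$,*

$$G_m(re_1)=G_0\big(r\sqrt{1+m^2/v^2}\;e_1\big)+O(r^{\zeta+\beta+\varepsilon}).\tag{3}$$

*For $j\ge2$, $G_m(re_j)=G_0(re_j)$ exactly.*

**Theorem 2.** *Let $h_0$ be isotropic and $m\neq0$. If $\zeta>0$, then*

$$\operatorname{ex}[b_s-1]=\operatorname{ex}[v-V_L]=2(\zeta-1).\tag{4}$$

*If in addition $\langle(\nabla_1h_0)^2\rangle\sim a_0s^{2(\zeta-1)}$, which is the scaling form assumed in [1], then*

$$b_s-1\sim a_b(m)\,s^{2(\zeta-1)},\qquad a_b(m)=a_0\,\frac{(1+m^2/v^2)^{\zeta}-1}{m^2}.\tag{5}$$

*If $\zeta=0$, both exponents in (4) are at most $-2$.*

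For $d=1$ one has $\zeta=1/2$. For $d\ge2$ the positivity of $\zeta$ is not proved here. Simulations of the KPZ class give $\zeta\approx0.39$ for $d=2$ [11].

**Theorem 3.** *There are one-dimensional deposition models with $\Lambda>0$, one restricted and one unrestricted, for which $\lim_{m\to0}b_s$ equals $1+\frac1{4s}$ and $1-\frac{771}{8800\,s}$ respectively. The sign rule of [1] therefore fails in both directions.*

## 2 Method basics

In the PNG model, islands of unit height nucleate at the points of a unit-intensity Poisson process in $\mathbb R^d\times\mathbb R$. They spread at unit speed and merge on contact.

For space-time points $p=(x_p,t_p)$ and $q$, write $p\preceq q$ if $|x_q-x_p|\le t_q-t_p$. In that case set $\tau(p,q)=[(t_q-t_p)^2-|x_q-x_p|^2]^{1/2}$. All paths have speed at most 1. Let $N(p,q)$ be the largest number of nucleations, other than $p$, on a path from $p$ to $q$. The growth rule is

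$$h(q)=\max\{h(p)+N(p,q):\ p\preceq q,\ t_p=t\},\qquad t<t_q .\tag{6}$$

Lorentz transformations preserve the order $\preceq$ and the Poisson process. Hence $N(p,q)$ has the law of $N_{\tau(p,q)}$, where $N_t=N(0,(0,t))$. By superadditivity $v=\lim \mathbb EN_t/t=\sup \mathbb EN_t/t$, and $0<v<\infty$. These facts are standard [12,13]. We use $\mathbb E$ and $\langle\cdot\rangle$ interchangeably, and $C,c$ denote positive constants.

We need one concentration inequality. Let $Y$ be the largest number of nucleations on a path from a given family in a bounded region. It is a configuration function in the sense of [14], so

$$\mathbb Ee^{\lambda Y}\le\exp[(e^\lambda-1)\mathbb EY]\quad(\lambda\in\mathbb R),\qquad \operatorname{Var}Y\le\mathbb EY .\tag{7}$$

The Poisson case follows from that of finitely many independent points by binomial approximation.

A *stationary state of slope $m$* is an integer-valued, upper semicontinuous solution of (6) on all of space-time, with $h(0)=0$, such that:

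1. The joint law of the nucleations and height differences is translation invariant.
2. Nucleations after time $t$ are independent of the nucleations and height differences up to time $t$.
3. $\mathbb Eh(x,t)=m\cdot x+V(m)t$, where $V(m)=\sqrt{v^2+m^2}$.

Since $V$ is strictly convex, condition 3 excludes mixtures of different slopes. Note that $\Lambda=1/v$.

The tilted partner of an untilted state $h_0$ is its Lorentz boost,

$$h_m(x_1,x_\perp,t)=h_0(x_1\cosh\theta+t\sinh\theta,\ x_\perp,\ t\cosh\theta+x_1\sinh\theta),\qquad m=v\sinh\theta .\tag{8}$$

Transverse differences are unchanged, so (1) becomes

$$b_s-1=\frac{G_m(2se_1)-G_0(2se_1)}{(2s)^2m^2}.\tag{9}$$

By (8), a spatial increment of $h_m$ is a dilated spatial increment of $h_0$ plus a time increment. The main task is to show that the time increment is negligible without knowing $\zeta$. In one dimension this effect is called slow decorrelation [15].

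Define

$$F_m(t)=\max_{|x|\le t}\,[N(0,(x,t))+m\cdot x]-V(m)t,\qquad f(t)=-\mathbb EF_0(t).$$

Let $\tilde F_m(t)$ be the time-reversed copy, built from $N((x,0),(0,t))$. A flat initial surface has mean height $vt-f(t)$.

**Lemma 1.** *(a) $\mathbb EN_t\ge vt-C\sqrt{t\log t}$ for $t\ge2$, and $f\ge0$. (b) An isotropic untilted stationary state exists, and (8) is a bijection between the states of slope $0$ and those of slope $m$. (c) $\mathbb EF_m(t)\le0$ for every $m\in\mathbb R^d$.*

*Proof.* (a) We use a block argument, as in [16]. Take a path of duration $kt$ from the origin and record the unit cubes it occupies at times $t,2t,\dots,kt$. There are at most $(Ct)^{dk}$ records. For each record, the $k$ cube-to-cube maxima are independent and have means at most $\mathbb EN_{t+2\sqrt d}$. Jensen's inequality and (7) give

$$\lambda\,[vkt-f(kt)]\le k\,[d\log(Ct)+(e^\lambda-1)\mathbb EN_{t+2\sqrt d}].$$

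The function $vt-f(t)$ is superadditive, with asymptotic slope $v'\ge v$. Let $k\to\infty$ and take $\lambda=\sqrt{(\log t)/t}$. Then $v't\le\mathbb EN_{t+2\sqrt d}+C\sqrt{t\log t}$. Thus $v'=v$, and both claims follow.

(b) We average over time, as in [17,18]. Start from a flat surface, move the time origin to a uniform point of $[n,2n]$, and subtract the height at the new origin. Call the result $h_n$. It is monotone for $\preceq$, and by (a),

$$\mathbb E[h_n(x,t')-h_n(x,t)]\to v(t'-t).$$

Its values are therefore tight. Along a subsequence, and on a suitable probability space, the nucleations and the values at rational points converge almost surely.

Let $h(q)$ be the minimum of the limiting values over rational points strictly inside the future cone of $q$. This function is monotone and upper semicontinuous. For each fixed $p$, we have $h_n(p)\to h(p)$ almost surely, because $p$ lies between two rational points whose mean height difference is arbitrarily small. Conditions 1 and 2, and invariance under rotations and reflections, pass to the limit.

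Consider (6) for rational $t$. The inequality "$\le$" passes to the limit by compactness and upper semicontinuity.

For "$\ge$", almost surely no two nucleations are lightlike separated. Also, for each nucleation $z$ after time $t$, the maximum of $h(\cdot,t)$ over the ball $\{p\preceq z\}$ is almost surely attained in its interior. Indeed, this maximum jumps at only countably many radii, and these nucleations are independent of $h(\cdot,t)$. It thus suffices to consider chains $p,z_1,\dots,z_k$ with strictly timelike steps, and these persist for large $n$.

It follows that $h(q)\ge h(p)+N(p,q)$ for all $p\preceq q$, with equality along backward paths from $q$ of arbitrary length. Such paths cross every spacelike plane below $q$. So (6) holds for every $t$ and in every Lorentz frame.

Fatou's lemma gives $\mathbb Eh(0,t)\le vt$ for $t>0$. This mean is linear in $t$ and at least $\mathbb EN_t$, so it equals $vt$. Reflection symmetry gives zero slope.

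A boost preserves condition 1 and changes the mean as required by condition 3. For condition 2, take two bounded sets, one on or below a spacelike plane and one above it, and a time $t$ earlier than both. Height differences in the first set depend only on those at time $t$ and on later nucleations on or below the plane. These data are independent of the nucleations in the second set. The inverse boost gives the inverse map.

(c) Let $h$ have slope $m$, and let $Z$ be a maximizer in $\tilde F_m(t)$. It is independent of $h(\cdot,0)$. Hence $V(m)t=\mathbb Eh(0,t)\ge\mathbb E[m\cdot Z+N((Z,0),(0,t))]$. ∎

We now define

$$\sigma(t)=1+\sup_{u\le t}\mathbb E(vu-N_u)^+,\qquad \beta=\operatorname{ex}[\sigma],\qquad \xi=\frac{1+\beta}2,\qquad \zeta=\frac\beta\xi .$$

Lemma 1(a) and (7) give $0\le\beta\le1/2$. Therefore $\zeta\le2/3$, $1/\xi=2-\zeta$ and $\beta=\zeta/(2-\zeta)$. We shall prove that this $\zeta$ is the roughness exponent.

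Two bounds will be used repeatedly:

$$\mathbb EN(0,(x,t))\ge vt-v|x|^2/t-\sigma(t)\quad(|x|\le t),\qquad \mathbb EF_m(t)^\pm\le\sigma(t).\tag{10}$$

The first uses $\tau\ge t-|x|^2/t$. For the second, the point $x=mt/V(m)$ satisfies $v\tau+m\cdot x=V(m)t$, which bounds the negative part. Lemma 1(c) then bounds the positive part.

## 3 Results for several models

### PNG model: optimal paths

Curvature limits the wandering of optimal paths [19]. The following version needs only first moments.

**Lemma 2.** *Let $t,w\ge1$. The probability that some optimal path for $N_t$ leaves the tube $|x|\le w$ is at most $Ct\sigma(t)/w^2$. The same bound holds for the probability that some maximizer in $F_0(t)$ has $|x|>w$.*

*Proof.* For $|m|\le v$, put $\phi(p)=V(m)t_p-m\cdot x_p$ and

$$S_m=\sup\{N(0,p)-\phi(p):\ 0\preceq p,\ t_p\le t\}.$$

Every $p$ precedes an integer point at bounded distance. So $S_m\le S'+C$, where $S'$ is the maximum over integer points up to time $t'=t+C$.

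Examine these points in order of time, and stop at the first with $N(0,p)-\phi(p)>u$. Join it to the point at time $t'$ reached with velocity $m/V(m)$. This continuation is independent of the past, and its mean contribution to $N-\phi$ is at least $-\sigma(t')$. Therefore

$$(u-\sigma(t'))\,\mathbb P(S'>u)\le\mathbb EF_m(t')^+\le\sigma(t').$$

Since $\sigma(t')\le\sigma(t)+C$, we get $\mathbb P(S_m>u)\le C\sigma(t)/u$.

We may assume $w\le t$. A point $p$ with $|x_p|>w$ has $e\cdot x_p\ge w/\sqrt d$ for some $e\in\{\pm e_j\}$. Take $m=vwe/(t\sqrt d)$. Since $V(m)\le v+m^2/2v$,

$$m\cdot x_p-(V(m)-v)t\ge\frac{vw^2}{2dt}.\tag{11}$$

If an optimal path passes through $p$, splitting it there gives

$$(vt-N_t)+S_m+\tilde S_m+1\ge \frac{vw^2}{2dt},$$

where $\tilde S_m$ is a time-reversed copy of $S_m$. If instead $x_p$ is a maximizer in $F_0(t)$, then $F_m(t)-F_0(t)\ge vw^2/2dt$. The tail bound for $S_m$, Markov's inequality and (10) prove both claims. ∎

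Let $N^w(p,q)$ be the maximum over paths that stay, at each time, within distance $w$ of the segment $pq$. A boost only contracts the tube. Hence Lemma 2 gives a constant $C_0$ such that, for $t\ge1$ and $t_q-t_p\le t$,

$$\mathbb P\big(N^w(p,q)\ge v\tau(p,q)-4\sigma(t)\big)\ge\tfrac12\qquad\text{if } w\ge C_0\sqrt{t\sigma(t)} .\tag{12}$$

We amplify this probability using disjoint routes, a familiar device for lower tails (see [20]).

**Lemma 3.** *For each $\varepsilon>0$ there is $c>0$ with the following property. If $T$ is large, $w=T^{\xi+\varepsilon}$, and $q=(x,t)$ has $4|x|\le t\le T$, then*

$$\mathbb P\big(N^w(0,q)<v\tau(0,q)-T^{\beta+\varepsilon}\big)\le e^{-T^c}.$$

*Proof.* Put $K=\lceil T^{\varepsilon/8}\rceil$ and $U=\sigma(T)$. Replace a segment of duration $u>K^6U$ by $K$ alternative routes, as follows. Remove a duration $u/K$ at each end. For route $j$, translate the middle part by $3jw_ue_1$, where $w_u=C_0\sqrt{uU}$. Reconnect it to the original endpoints by two straight connectors.

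Start with the segment $0q$, and repeat the construction on every connector of duration greater than $K^6U$. There are at most $J=\lceil8/\varepsilon\rceil$ generations.

The velocities of the two connectors differ from that of their parent by $\pm\delta$, where $|\delta|\le3K^2w_u/u\le C/K$. All speeds therefore stay below $1/2$. The first-order changes in $\tau$ cancel, so each route loses at most $C|\delta|^2u/K\le CK^3U$ of proper time.

The tubes of radius $w_u$ around the $K$ middle parts are disjoint. By (12), at least one has $N^{w_u}\ge v\tau-4U$, except with probability $2^{-K}$. This holds for all the replaced segments at once, except with probability $(2K)^{J+1}2^{-K}$.

On that event, choose a good route at every stage and count no nucleations on the final connectors. The total loss is at most $C2^JK^6U\le T^{\beta+\varepsilon}$. The resulting path stays within $CJK\sqrt{TU}\le w$ of $0q$. ∎

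### PNG model: stationary fluctuations

Fix any untilted stationary state $h$, and write

$$X_t=h(0,t)-vt,\qquad M_R=\max_{|y|\le R}h(y,0).$$

Let $(Z_t,0)$ be any maximizer in (6) for $h(0,t)$.

**Lemma 4.** *We have $\|X_t\|_2\le t^{\beta+o(1)}$ and $\|M_R\|_2\le R^{\zeta+o(1)}$. For each $\eta>0$ and all large $t$, $\mathbb P(|Z_t|>t^{\xi+\eta})\le t^{-\eta}$.*

*Proof. Step 1: the starting point.* Join the maximizer of $M_R$ to $(0,t)$, with $t\ge R$. By (10),

$$M_R\le\mathbb E[X_t\mid h(\cdot,0)]+\sigma(t)+vR^2/t .\tag{13}$$

Taking $t=R^{1/\xi}$ gives $\mathbb EM_R\le R^{\zeta+o(1)}$.

Suppose $R<|Z_t|\le2R$. Use $X_t\ge N_t-vt$, and (11) with $w=R$. For one of the $2d$ values of $m$,

$$(vt-N_t)+M_{2R}+\tilde F_m(t)\ge \frac{vR^2}{2dt}.$$

This has probability at most $Ct[\sigma(t)+\mathbb EM_{2R}]/R^2$. Summing over $R=2^jt^{\xi+\eta}$ gives $t^{-(2-\zeta)\eta+o(1)}\le t^{-\eta}$.

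*Step 2: a crude tail bound.* We show that

$$\mathbb P(X_\ell>Cu)\le Ce^{-u^c}\qquad(u\ge\ell\ge1),\tag{14}$$

using Newman's straightness argument [21]. Follow a maximizing path backward from the origin, and let $p_j=2^j(y_j,-1)$ be its point at time $-2^j$. Since $\xi<1$, Step 1 gives $y_j\to0$ in probability.

Apply (7), Lemma 1(a) and a union bound over integer endpoints. Except with probability $C\exp(-2^{cj})$,

$$|N(p,q)-v\tau(p,q)|\le2^{2j/3}\quad\text{for all }p\preceq q\preceq0\text{ with }t_p\ge-2^{j+1}.$$

Rounding the endpoints is harmless, since it changes $\tau$ by $O(2^{j/2})$.

Along the path, $N(p_{j+1},0)=N(p_{j+1},p_j)+N(p_j,0)$. The Hessian of $\sqrt{1-|y|^2}$ is at most $-I$. On the event above, therefore,

$$2^j|y_{j+1}-y_j|^2\le\tau(p_{j+1},0)-\tau(p_{j+1},p_j)-\tau(p_j,0)\le C2^{2j/3}.$$

Sum these increments from $j$ to infinity. We get $|y_j|\le1/2$ and $N(p_j,0)\le C2^j$, except with probability $C\exp(-2^{cj})$.

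Choose $2u\le2^j<4u$. Then $p_j\preceq(0,-\ell)$, so $h(0,0)-h(0,-\ell)\le N(p_j,0)\le Cu$. This proves (14).

*Step 3: large gains are rare.* Fix $\beta<\beta'<1$. For $T\ge\ell\ge1$, put $U=T^{\beta'}$ and

$$D=\sup_{0\le a\le b\le T}\big[v(b-a)-N((0,a),(0,b))\big]\le vT.$$

Lemma 3, applied to integer $a$ and $b$, gives $\mathbb P(D>U)\le CT^2e^{-T^c}$.

Let $X^{(1)},\dots,X^{(k)}$ be the increments of $X$ over $k=\lfloor T/\ell\rfloor$ consecutive intervals of length $\ell$. Suppose $i_0$ of them exceed $U$. The other intervals form at most $i_0+1$ runs, and the increment over each run is at least $-D$. Thus

$$X_{k\ell}\ge\sum_{i=1}^k(X^{(i)}-U)^+-U-(k+1)(D-U)^+ .$$

The left side has mean zero. By stationarity,

$$\mathbb E(X_\ell-U)^+\le C\ell\,U^{1-1/\beta'}.\tag{15}$$

This was derived for $U\ge\ell^{\beta'}$. It also holds for $1\le U<\ell^{\beta'}$, since $\mathbb EX_\ell^+=\mathbb EX_\ell^-\le\sigma(\ell)$.

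*Step 4: second moments.* Use $\mathbb E(X_\ell^+)^2=2\int_0^\infty\mathbb E(X_\ell-U)^+dU$. By (14) and (15),

$$\mathbb E(X_\ell^+)^2\le C\ell^{2\beta'}+C\ell\int_{\ell^{\beta'}}^{C\ell}U^{1-1/\beta'}dU .$$

Since $\beta\le1/2$, letting $\beta'\downarrow\beta$ gives the bound $\ell^{2\beta+o(1)}$. Lemma 3 and $X_\ell\ge N_\ell-v\ell$ give the same bound for the negative part.

Now put $\zeta'=2\beta'/(1+\beta')$. For $R^{\zeta'}\le U\le R$, take $t=R^2/U$ in (13), so that $\sigma(t)\le CU$. Jensen's inequality and (15) give

$$\mathbb E(M_R-CU)^+\le CR^2U^{-1/\beta'}.$$

Smaller $U$ are covered by $\mathbb EM_R\le CR^{\zeta'}$. Larger $U$ are covered by $M_R\le X_R+vR$ and (14). Integration gives $\mathbb EM_R^2\le CR^{2\zeta'}$, and we let $\beta'\downarrow\beta$. ∎

The lower bounds in Theorems 1 and 2 rest on the next lemma. Related comparisons of random and nonrandom fluctuations appear in [22], and parallel tubes are used in [8].

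**Lemma 5.** *If $\beta>0$, then $\operatorname{ex}[f]=\beta$.*

*Proof.* We know that $0\le f\le\sigma$. Suppose that $f(t)\le t^{\beta-2\eta}$ for all large $t$, with $0<\eta<\beta/2$.

*Step 1: the mean of $N_t$.* Put $t_1=t^{1-\eta}$ and $\delta=\eta\beta/4$. Write $t=kt_1+t'$, with $k$ an integer and $t^{1-\delta}\le t'\le2t^{1-\delta}$.

Starting at the origin, concatenate $k$ optimal free-end paths of duration $t_1$, breaking ties symmetrically. The result collects $A$ nucleations and ends at $(S,kt_1)$. The pieces are independent and identically distributed. By (7) and Lemma 2,

$$\mathbb EA=vkt_1-kf(t_1),\qquad\operatorname{Var}A\le vt,\qquad\mathbb E|S|^2\le Ct\,\sigma(t_1)\log t .$$

If $|S|\le t'$, join the endpoint to $(0,t)$ and use (10). On the complementary event $B$ we count nothing. The variance bound gives $\mathbb E[(A+vt')\mathbf 1_B]\le2vt\,\mathbb P(B)+1$. Hence

$$vt-\mathbb EN_t\le kf(t_1)+\sigma(t')+Ct\,\mathbb E|S|^2/t'^2+1 .$$

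The first three terms have exponents at most $\beta-\eta$, $(1-\delta)\beta$ and $\beta-\eta\beta/2$. So $vt-\mathbb EN_t\le Ct^{\beta-\kappa}$ for some $0<\kappa<\beta$.

*Step 2: the fluctuations of $N_t$.* Put $\rho=\kappa/6$, $w=t^{\xi+\rho}$ and $Y=N^w_t-vt$. Lemmas 3 and 4, with $N_t-vt\le X_t$, give $\|N_t-N_t^w\|_2\le t^{\beta+o(1)}$. By Lemma 2, $N_t\ne N_t^w$ with probability at most $t^{-2\rho+o(1)}$. The Cauchy–Schwarz inequality and Step 1 give $|\mathbb EY|\le t^{\beta-\rho+o(1)}$.

The tubes around $x=\pm2we_1$ provide independent copies $Y_1,Y_2$ of $Y$. Join the better tube to $(0,-t_2)$ and $(0,t+t_2)$, where $t_2=t^{1+3\rho}$. Since $\mathbb EN_u\le vu$ for every $u$,

$$\mathbb E\max(Y_1,Y_2)\le Ct_2^{\beta-\kappa}+Cw^2/t_2\le Ct^{\beta-\rho}.$$

On the other hand,

$$\mathbb E\max(Y_1,Y_2)=\mathbb EY+\tfrac12\mathbb E|Y_1-Y_2|\ge\mathbb EY+\tfrac12\mathbb E|Y-\mathbb EY| .$$

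Thus $\mathbb E|Y|\le t^{\beta-\rho+o(1)}$. As $(vt-N_t)^+\le|Y|$, this contradicts the definition of $\beta$. ∎

### PNG model: the tilt

*Proof of Theorem 1.* Existence and the transverse identity were established in Section 2. By stationarity $G_0(x)\le2\,\mathbb EM_{|x|}^2$, so Lemma 4 gives $\operatorname{ex}[G_0]\le2\zeta$.

Suppose that $\zeta>0$ and $G_0(x)\le C(1+|x|)^{2\alpha}$ for some $0\le\alpha<\zeta$. Choose at most $CR^{d\eta}$ points $x_i$ in the ball of radius $R$, so that each point of the ball is within $r=R^{1-\eta}$ of one of them. Join the maximizer of $M_R$ to the nearest $x_i$ at time $t=r^{1/\xi}$. By (10) and stationarity,

$$\mathbb EM_R\le\mathbb E\max_ih(x_i,0)+\sigma(t)+vr^2/t\le CR^{\alpha+d\eta/2}+R^{(1-\eta)\zeta+o(1)} .$$

For small $\eta$ this gives $\mathbb EM_R\le CR^{\alpha'}$ with $\alpha'<\zeta$.

Next let $w=t^{\xi+\eta'}$. On $\{|Z_t|\le w\}$ we have $X_t-\tilde F_0(t)\le M_w$. In all cases $X_t-\tilde F_0(t)\le X_t+(vt-N_t)^+$. Lemmas 3 and 4 and the Cauchy–Schwarz inequality give

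$$f(t)=\mathbb E[X_t-\tilde F_0(t)]\le Ct^{(\xi+\eta')\alpha'}+t^{\beta-\eta'/2+o(1)} .$$

Since $\xi\zeta=\beta$, this contradicts Lemma 5 for small $\eta'$. Hence $\operatorname{ex}[G_0]=2\zeta$ when $\zeta>0$.

By (8), the variable $h_m(x,0)-mx_1$ equals $h_0(x_1\cosh\theta,x_\perp,0)$ plus a term distributed as $\pm X_{|x_1\sinh\theta|}$. Lemma 4 gives

$$\Big|\sqrt{G_m(x)}-\sqrt{G_0(x_1\cosh\theta,x_\perp)}\Big|\le|x|^{\beta+o(1)} .$$

This proves (3) and $\operatorname{ex}[G_m]\le2\zeta$. If $\zeta>0$, then $\beta<\zeta$, so equality follows.

If $\zeta=0$, equality holds because $G_m(x)\ge c$ for $|x|>2$. Indeed, given $h_m(\cdot,0)$, the heights $h_m(0,1)$ and $h_m(x,1)$ are independent and nondegenerate. ∎

*Proof of Theorem 2 for $b_s$.* Equation (9) and Theorem 1 give $\operatorname{ex}[b_s-1]\le2(\zeta-1)$.

Suppose that $\zeta>0$ and the inequality is strict. By (3), there is $0<\alpha<2\zeta$ such that

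$$G_0(r\cosh\theta\,e_1)-G_0(re_1)=O(r^\alpha).$$

Summing over a geometric sequence of radii gives $G_0(re_1)=O(r^\alpha)$. By isotropy, this contradicts Theorem 1.

Under the additional scaling assumption, (3) gives $G_m(re_1)/G_0(re_1)\to(1+m^2/v^2)^\zeta$, because $\zeta+\beta<2\zeta$. Substitution in (9) yields (5). ∎

### PNG model: the finite-size correction

*Proof of Theorem 2 for $V_L$.* On the torus, let $P_L(t)$ be the mean optimal count over paths of duration $t$ with a fixed start. Let $Q_L(t)$ be the same mean with both ends free. Then $P_L$ is superadditive, $Q_L$ is subadditive, and $P_L(t)\le Q_L(t)\le P_L(t+\sqrt d\,L)$. Hence

$$P_L(t)\le V_Lt\le Q_L(t).$$

We first show that

$$P_L(t)\le vt-f(t),\tag{16}$$

by the lifting argument used for percolation on quotient graphs [23]. We construct the torus nucleations in order of time, each with a lift to $\mathbb R^d$. The origin counts as a nucleation of height zero.

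At time $u$, assign a lift to every torus point $x$. If $(x,u)$ is reachable from the origin, choose a highest reachable nucleation that precedes it, and lift $x$ into the future cone of that nucleation's lift. Otherwise use a fixed lift. Declare a nucleation at $(x,u)$ when its lift is a point of the Poisson process in the whole space.

The lifting map preserves volume and depends only on the past. The torus nucleations therefore have constant unit intensity given the past, and form a Poisson process. Each reachable one has an optimal chain that lifts to the whole space. This proves (16), and in particular $V_L\le v$.

Fix a small $\varepsilon>0$ and define $T$ by $T^{\xi+\varepsilon}=L/4$. A tube of radius $L/4$ does not overlap itself on the torus. For large $L$ and $|x|\le\sqrt d\,L$, Lemma 3 gives

$$\mathbb EN^{L/4}(0,(x,T))\ge vT-CT^{\beta+2\varepsilon}.\tag{17}$$

Thus $v-V_L\le CT^{\beta-1+2\varepsilon}$. Letting $\varepsilon\downarrow0$,

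$$\operatorname{ex}[v-V_L]\le(\beta-1)/\xi=2(\zeta-1).$$

For the converse, take the best torus path with free ends during $[T,t]$. Join the origin to its starting point using (17). Together with (16), this gives

$$f(t)\le(v-V_L)\,t+CT^{\beta+2\varepsilon}.$$

Suppose that $\zeta>0$ and $\operatorname{ex}[v-V_L]<2(\zeta-1)$. Since $L\ge T^\xi$, there is $\kappa>0$, independent of $\varepsilon$, such that $v-V_L\le T^{\beta-1-\kappa}$ for large $L$. Taking $t=T^{1+\kappa}$ gives $f(t)\le Ct^{(\beta+2\varepsilon)/(1+\kappa)}$. For small $\varepsilon$ this contradicts Lemma 5. ∎

### Lattice models with independent steps

The stationary measures used for Theorem 3 are known [5,6]. We verify them and extract $b_s$.

Suppose the steps $h(i)-h(i-1)$ are independent, with law proportional to $\pi(k)e^{\mu k}$, where $\pi$ is even. Then $G_m(r)=A(m)r$, where $A(m)$ is the variance of one step. If $\kappa_2,\kappa_4$ are the cumulants at $\mu=0$, then

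$$m=\kappa_2\mu+O(\mu^3),\qquad A=\kappa_2+\tfrac12\kappa_4\mu^2+O(\mu^4).$$

By (9),

$$\lim_{m\to0}b_s=1+\frac{\mathcal K}{4s},\qquad\mathcal K=A''(0)=\frac{\kappa_4}{\kappa_2^2}.\tag{18}$$

A deposition changes two adjacent steps $(a,b)$ into $(a+1,b-1)$, at a rate $R(a,b)$. The product measures are stationary if

$$I(a,b)=\frac{\pi(a-1)\pi(b+1)}{\pi(a)\pi(b)}R(a-1,b+1)-R(a,b)$$

has the form $\psi(a)-\psi(b)$, because the master equation then telescopes.

**A restricted model.** The steps lie in $\{-1,0,1\}$, and a column can grow only if neither neighbour is lower. It grows at rate $\omega$, $1$ or $2$ when it has zero, one or two higher neighbours, respectively.

The choice $\pi(\pm1)/\pi(0)=\sqrt{\omega/2}$ gives $I(a,b)=a-b$. Let $\pi_0,\pi_\pm$ be the step probabilities at slope $m$. Since $\pi_+\pi_-=\omega\pi_0^2/2$,

$$V(m)=\pi_0(1-\pi_0)+2\omega\pi_0^2=A(m).$$

Hence $\Lambda=\mathcal K=(2\omega)^{-1/2}-2$. For $\omega=1/18$ we get $\Lambda=\mathcal K=1$, so $b_s$ approaches 1 from above.

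**An unrestricted model.** Take $\pi(0)=1$ and $\pi(k)=\delta^{|k|-1}$ for $k\ne0$, with $0<\delta<1$. Put $g(k)=\pi(k-1)/\pi(k)$, which takes the values $\delta$, $1$ and $1/\delta$. Column $i$ grows at rate

$$g\big(h(i-1)-h(i)\big)+g\big(h(i+1)-h(i)\big).$$

No deposition is forbidden, and the steps are unbounded.

Since $g(k)g(1-k)=1$, the stationarity condition holds with $\psi(a)=g(a)-g(-a)$. The velocity is $2\cosh\mu$, so $\Lambda=2/\kappa_2^2>0$. Summing the series for the moments gives

$$\mathcal K=\frac{(3-\delta)(1+10\delta+\delta^2)}{2(1+\delta)}-3 .$$

For $\delta=1/10$ this equals $-771/2200$, so $b_s$ approaches 1 from below. This completes the proof of Theorem 3. ∎

## 4 Discussions

Under the assumptions of (5), the variance of the gradient along the tilt is

$$\langle(\nabla_1h_m-m)^2\rangle\sim a_0\,(1+m^2/v^2)^\zeta\,s^{2(\zeta-1)} .$$

The linear dependence on $m^2$ proposed in [1] is the first-order expansion of this formula. As $m\to0$, the ratio $a_b/a_0$ tends to $\zeta\Lambda/v$. For the PNG model, the roughness exponent can thus be read from a ratio of amplitudes.

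The case $d=1$ provides a check. The stationary up and down steps are independent Poisson processes [3], with $v=\sqrt2$ and $G_m(r)=V(m)r$. This gives exactly $b_s=1+[V(m)-v]/(2sm^2)$, in agreement with (5) for $\zeta=1/2$.

The amplitude in (2) depends on the model and can vanish. In the unrestricted family above, $\mathcal K$ changes sign between $\delta=0.1$ and $\delta=0.2$. At its zero, $\lim_{m\to0}b_s=1$ for every $s$, although $\Lambda>0$.

Theorems 1 and 2 rely on Lorentz invariance, so they do not cover the particular lattice models simulated in [1]. They concern upper-limit exponents, with $s\to\infty$ at fixed $m$. Uniqueness of the stationary state is neither proved nor needed: every tilted state has a partner through (8), and all states share the same $\zeta$.

## 5 Conclusions

For polynuclear growth in any dimension, a tilt dilates the stationary height correlations along the tilt by the factor $V(m)/V(0)$, up to the error in (3). Whenever $\zeta>0$, the coefficient $b_s-1$ and the finite-size correction to the velocity have the common exponent $2(\zeta-1)$. In that case the higher-dimensional question of Torres and Buceta has a positive answer for this model, and their scaling assumption also fixes the amplitude at every slope. Their sign rule does not hold in general: for independent steps, the sign is that of the excess kurtosis of one step.

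## References

[1] M. F. Torres and R. C. Buceta, *KPZ models: height-gradient fluctuations and the tilt method*, arXiv:1711.09652.

[2] J. Krug and P. Meakin, J. Phys. A 23, L987 (1990).

[3] J. Krug and H. Spohn, Europhys. Lett. 8, 219 (1989).

[4] J. Krug, P. Meakin and T. Halpin-Healy, Phys. Rev. A 45, 638 (1992).

[5] J. Neergaard and M. den Nijs, *Stationary state skewness in KPZ type growth*, arXiv:cond-mat/9610189.

[6] M. Balázs, *Growth fluctuations in a class of deposition models*, arXiv:math/0112143.

[7] R. Qian, *Local jumps of Busemann functions in uniform last-passage percolation*, arXiv:2612.38671.

[8] S. Chatterjee, Ann. of Math. 177, 663 (2013).

[9] A. Auffinger and M. Damron, Ann. Probab. 42, 1197 (2014).

[10] S. Armstrong and A. Bou-Rabee, *Fluctuation bounds for rotationally invariant first-passage percolation*, arXiv:2610.42124.

[11] J. Kelling, G. Ódor and S. Gemming, *Universality of (2+1)-dimensional restricted solid-on-solid models*, arXiv:1605.02620.

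[12] B. Bollobás and G. Brightwell, Trans. Amer. Math. Soc. 324, 59 (1991).

[13] E. Bachmat, *Discrete spacetime and its applications*, arXiv:gr-qc/0702140.

[14] S. Boucheron, G. Lugosi and P. Massart, Random Struct. Algorithms 16, 277 (2000).

[15] P. L. Ferrari, *Slow decorrelations in KPZ growth*, arXiv:0806.1350.

[16] B. Bollobás and G. Brightwell, Ann. Appl. Probab. 2, 1009 (1992).

[17] A. Dunlap, *Existence of stationary stochastic Burgers evolutions on $\mathbf R^2$ and $\mathbf R^3$*, arXiv:1910.12305.

[18] S. Chatterjee, *Existence of stationary ballistic deposition on the infinite lattice*, arXiv:2110.10294.

[19] C. M. Newman and M. S. T. Piza, Ann. Probab. 23, 977 (1995).

[20] S. Ganguly and M. Hegde, Probab. Theory Relat. Fields 186, 221 (2023).

[21] C. M. Newman, *A surface view of first-passage percolation*, Proc. ICM Zürich 1994, p. 1017.

[22] A. Auffinger, M. Damron and J. Hanson, Adv. Math. 285, 138 (2015).

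[23] I. Benjamini and O. Schramm, Electron. Commun. Probab. 1, 71 (1996).
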